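\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\om}{\omega}
\newcommand{\bom}{\overline{\omega}}
\newcommand{\bz}{\overline{\zeta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\wri}{wr}
\DeclareMathOperator{\inte}{int}

\title{The Kashaev signature formula in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

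\begin{document}

\begin{abstract}
Kashaev conjectured, and Liu proved, that a matrix assembled from the crossings of a classical link diagram computes twice the Levine-Tristram signature. We extend this to codimension two links of any odd dimension. Kashaev's crossing weights, together with one linear relation at triple points, compute twice the signature of every link of dimension $1 \bmod 4$, also in the multivariable case. In dimension $3 \bmod 4$ they always give zero. A second, integral weight computes a Seifert form from the diagram. Combined with a formula for arbitrary crossing changes, it gives diagrammatic formulas for the Levine-Tristram and multivariable signatures in every odd dimension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The signature function $\sigma_L(\om)$ of Levine \cite{lev} and Tristram \cite{trist} is defined for every oriented codimension two link $L\subset\R^{2k+3}$ of odd dimension $2k+1$. Classical links are the case $k=0$, but Levine's motivation was the cobordism of high-dimensional knots. In any dimension $\sigma_L$ can be obtained from a Seifert hypersurface or from a twisted intersection form \cite{viro,bnr}, and there is a multivariable version for colored links \cite{cf,viro}.

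For $k=0$ it can also be read from a diagram $D$. Kashaev \cite{kash} summed a fixed $4\times4$ matrix over the crossings to obtain a symmetric matrix $\tau_D$ indexed by the faces, and conjectured that
\begin{equation}\label{eq:intro}
\sign\tau_D-\wri_D=2\sigma_L(\om).
\end{equation}
After partial results of Cimasoni and Ferretti \cite{cimfer}, this was proved by Liu \cite{liu}, and then extended to colored links by Cimasoni, Ferretti and Liu \cite{cfl}. These results all concern links in the $3$-sphere. In this paper we remove the restriction on the dimension.

A diagram of a $(2k+1)$-dimensional link is an immersed hypersurface in $\R^{2k+2}$. Four faces still meet along each double point stratum, so Kashaev's matrix makes sense there. We replace functions on the faces by $k$-cocycles on the faces, impose one linear relation at triple points, and sum Kashaev's weights over the double point strata using the cup product. The result is an explicit form $\tau_D$ on a finite-dimensional space. Theorem~\ref{thm:main} states that, for every colored link,
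$$\sign\tau_D-\wri_D=\sigma_L(\om)+\sigma_L(\bom),$$
where the writhe term is absent for $k>0$. Thus \eqref{eq:intro} holds in all dimensions $1 \bmod 4$, and the case $k=0$ is the signature formula of \cite{liu} and \cite{cfl}.

In dimensions $3\bmod 4$ the two terms on the right cancel, so a different formula is needed. Theorem~\ref{thm:seif} provides one. An integral weight, with an integral relation at triple points, computes a Seifert form and hence $\sigma_L$ in every odd dimension. It also determines the middle rational Alexander module of a knot, and whether a knot of dimension at least $3$ is null-cobordant. Finally, theorem~\ref{thm:main} is a special case of theorem~\ref{thm:change}, which computes the effect of any set of crossing changes on the signature. Together these results compute the multivariable signature from a diagram in every odd dimension (corollary~\ref{cor:multi}).

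Our starting point is Liu's idea that $\tau_D$ sees two copies of the link. We join $L$ to its mirror image by a homotopy that moves points only vertically. Over a point of the projection hyperplane, the trace of this homotopy is an arrangement of lines in a plane. Its chambers span exactly the functions on the faces that satisfy the triple point relation, and the twisted intersection form of the complement is $\tau_D/4$.

Several ingredients have earlier sources. The use of chambers as twisted cycles is familiar from hypergeometric integrals \cite{ky}, and our treatment of high-dimensional diagrams follows Fenn, Rourke and Sanderson \cite{frs1,frs2}. For $k=0$, theorem~\ref{thm:seif} is a form of Seifert's algorithm, and Bar-Natan \cite{bn} has a similar formula indexed by faces. Seifert's algorithm was extended to knotted surfaces by Carter and Saito \cite{cs}. Other formulas for the effect of a single classical crossing change are in \cite{cf,cc}.

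\section{Review of link signatures}

Fix $k\ge0$ and put $m=2k+2$. A \emph{link} is a closed smooth submanifold $L\subset\R^{m+1}\subset S^{m+1}$ of codimension two, with oriented normal bundle. Its components need not be spheres. A \emph{coloring} is a partition $L=L_1\cup\dots\cup L_\mu$ into sublinks. Throughout, $\om=(\om_1,\dots,\om_\mu)\in(S^1\setminus\{1\})^\mu$.

The signature of a skew-Hermitian form is defined as that of $i$ times the form. Let $X$ be the interior of a compact oriented $(m+2)$-manifold, with a flat unitary line bundle $\cL$. We write $\sign X$ for the signature of the $(-1)^k$-Hermitian form $\int_X\Psi\wedge\overline{\Psi'}$ on $H^{k+2}_c(X;\cL)$. Signatures add when manifolds are glued along a part of the boundary whose own boundary is $\cL$-acyclic \cite{wall,viro}. Since a circle with nontrivial holonomy is acyclic, this applies to gluing along link exteriors.

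\begin{defn}[Viro \cite{viro}]
Let $F_1,\dots,F_\mu\subset B^{m+2}$ be transverse compact cooriented submanifolds with $\partial F_j=L_j$. Give their complement the flat line bundle with holonomy $\om_j$ around the positive meridians of $F_j$. Then
$$\sigma_L(\om)=\sign\Big(\inte B^{m+2}\setminus\bigcup F_j\Big).$$
\end{defn}

Viro shows that such $F_j$ exist and that $\sigma_L$ does not depend on them. For $k=0$ this is the signature of Cimasoni and Florens \cite{cf,cnt}. Complex conjugation gives $\sigma_L(\bom)=(-1)^k\sigma_L(\om)$, and $\sigma_L$ is additive under split union. If $F\subset[0,1]\times\R^{m+1}$ is a transverse colored cobordism from $L$ to $L'$, then additivity gives
\begin{equation}\label{eq:cob}
\sign\big((0,1)\times\R^{m+1}\setminus F\big)=\sigma_{L'}(\om)-\sigma_L(\om).
\end{equation}
Here we may use $\R^{m+1}$ in place of $S^{m+1}$, because the missing line has $H_c^{k+2}=0$.

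Now let $\mu=1$. Let $V$ be a \emph{Seifert hypersurface}: a compact cooriented hypersurface, possibly disconnected, with boundary $L$ and crossed positively by the meridians of $L$. Its \emph{Seifert form} on $H_{k+1}(V)$ is $A(a,a')=\lk(a^+,a')$, where $a^+$ is the positive pushoff. We compute linking numbers with Poincar\'e dual forms. For closed $(k+2)$-forms on $\R^{m+1}$ with disjoint compact supports,
$$\lk(\alpha,\alpha')=\int\gamma\wedge\alpha',$$
where $\gamma$ is any primitive of $\alpha$. By Stokes' theorem, $\lk(\alpha,\alpha')=(-1)^k\lk(\alpha',\alpha)$. The next lemma identifies $\sigma_L$ with the Levine-Tristram signature. It is well known (compare \cite[\S6.4]{bnr}), and we include a proof to fix the signs.

\begin{lem}\label{lem:LT}
If $\mu=1$, then $\sigma_L(\om)=\sign\big((1-\om)A+(-1)^k(1-\bom)A^T\big)$.
\end{lem}

\begin{proof}
Let $X$ be the complement in $(-\infty,0)\times\R^{m+1}$ of $(\{-1\}\times V)\cup([-1,0)\times L)$. Flat sections of $\cL$ are functions that are locally constant off the wall $Y=(-1,0)\times\inte V$ and are multiplied by $\om$ on crossing it. Since $X\setminus Y$ is contractible, restriction is an isomorphism
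$$H_c^{k+2}(X;\cL)\cong H_c^{k+2}(Y)\cong H_c^{k+1}(\inte V).$$

Let $a$ be a real closed $(k+1)$-form with compact support in $\inte V$. Let $\lambda$ be a bump function of the coordinate normal to $V$, equal to $1$ near $V$. Write $d\lambda\wedge a=\alpha_--\alpha_+$, with $\alpha_\pm$ supported on the two sides of $V$. These forms are dual to the two pushoffs. Put $\alpha=\om\alpha_+-\alpha_-=d\gamma$, with $\gamma$ compactly supported. Let $e$ be the flat section near $Y$ with values $1$ and $\om$ on its two sides. Let $g(t)$ and $g_1(t)$ step from $0$ to $1$, inside $(-1,0)$ and $(-\infty,-1)$ respectively. Then
$$\Psi=-e\,dg\wedge\lambda a+(g-g_1)\alpha-dg_1\wedge\gamma$$
is closed and restricts to $-e\,dg\wedge a$ on $Y$.

Construct $\widetilde\Psi$ from a second form $\tilde a$. Take $\tilde\lambda$ supported where $\lambda=1$, and let the steps occur in the order $\tilde g_1,g_1,\tilde g,g$. The only nonzero term of $\Psi\wedge\overline{\widetilde\Psi}$ is $dg_1\wedge\gamma\wedge\overline{\tilde\alpha}$. Its integral is
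$$\lk(\om\alpha_+-\alpha_-,\bom\tilde\alpha_+-\tilde\alpha_-)=(\bom-1)\big(\om A(a,\tilde a)-(-1)^kA(\tilde a,a)\big),$$
which is the stated form.
\end{proof}

\section{Diagrams and their Kashaev forms}\label{sec:forms}

Write points of $\R^{m+1}$ as $(p,z)$, with $p\in\R^m$ and $z$ the height. A \emph{diagram} $D$ of $L$ is a projection $L\to\R^m$ that is a self-transverse immersion, together with the order by height of the sheets at multiple points. Every link has trivial normal bundle, and so has a diagram after an isotopy by the compression theorem \cite{rs}, \cite[Corollary 3.1]{frs2}.

At a point of multiplicity $r$, number the sheets $1,\dots,r$ from top to bottom. The $i$th sheet of $L$ is given by $s_i=0$ and $z=h_i(p)$, where $s_1,\dots,s_r$ are part of a coordinate system and $(s_i,z-h_i)$ defines the normal orientation. Label the $2^r$ adjacent local faces by $n\in\{0,1\}^r$, with $n_i=1$ where $s_i>0$. If the $i$th sheet has color $j$, let $\zeta_i=x_i+\sqrt{-1}\,y_i$ be the square root of $\om_j$ with $y_i>0$.

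The pairs of distinct points of $L$ with the same projection, higher point first, form a closed $2k$-manifold $M$. We orient it so that $ds_1\wedge ds_2$ followed by $M$ orients $\R^m$. For $k=0$ it is the set of crossings with their usual signs.

Consider the sheaf whose sections over an open set $O\subset S^m=\R^m\cup\{\infty\}$ are the locally constant functions on $O\setminus D$. A germ at a point of multiplicity $r$ is a function $u$ on $\{0,1\}^r$. We will cut out subsheaves by the following relations at double and triple points:
\begin{gather}
\sum_{n\in\{0,1\}^2}\zeta_1^{-n_1}\zeta_2^{n_2}\,u_n=0,\label{eq:K2}\\
\sum_{n\in\{0,1\}^3}\zeta_1^{n_1}\zeta_2^{-n_2}\zeta_3^{n_3}\,u_n=0,\label{eq:K3}\\
u_{101}-u_{100}=u_{011}-u_{010}.\label{eq:S}
\end{gather}
The first is a symmetrized form of Alexander's relation at a crossing. At a point of higher multiplicity, a germ of such a subsheaf satisfies the relations on the corresponding $2$- or $3$-dimensional faces of the cube $\{0,1\}^r$, since these faces describe the nearby double and triple points.

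Let $\cF$ be such a subsheaf. Triangulate $S^m$ so that $\infty$ is a vertex and, for each $r$, the points of multiplicity at least $r$ form a subcomplex. Order the vertices. A \emph{cochain} $a$ assigns to each simplex $\rho$ of a given dimension a germ $a(\rho)$ of $\cF$ along the interior of $\rho$. This germ restricts to every simplex containing $\rho$, and the coboundary is the usual alternating sum. This is the \v{C}ech complex of the cover by open stars. The cochains vanishing on the vertex $\infty$ therefore compute $H_c^*(\R^m;\cF)$ \cite[\S8.1]{ks}.

A \emph{crossing} is a $2k$-simplex $v$ in the image of $M$. Its sign $\epsilon(v)$ compares the order of its vertices with the orientation of $M$. Let $v'$ and $v''$ be its front and back $k$-dimensional faces. A \emph{weight} is a form $w(u,u')$ on germs at double points. It defines a form on $k$-cocycles by
\begin{equation}\label{eq:sum}
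w_D(a,b)=\sum_v\epsilon(v)\,w\big(a(v'),b(v'')\big).
\end{equation}
For $k=0$ a cocycle is a function on the faces of $D$, and \eqref{eq:sum} is a signed sum of $4\times4$ matrices over the crossings.

The \emph{Kashaev weight} is $\tau(u,u')=u^T\tau\,\overline{u'}$, where
\begin{equation}\label{eq:tau}
\tau=\frac1{y_1y_2}\begin{pmatrix}x_1&1\\1&x_1\end{pmatrix}\otimes\begin{pmatrix}x_2&1\\1&x_2\end{pmatrix}+\begin{pmatrix}1&0\\0&-1\end{pmatrix}\otimes\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
This is the matrix of \cite{cfl}. If $x_1=x_2=x$, then $(1-x^2)\tau$ is Kashaev's matrix
$$\begin{array}{c|cccc}&10&00&01&11\\\hline
10&2x^2-1&x&1&x\\00&x&1&x&1\\01&1&x&2x^2-1&x\\11&x&1&x&1\end{array}$$

\begin{defn}
Let $\cK_D$ be the sheaf of complex functions satisfying \eqref{eq:K3} at every triple point. The \emph{Kashaev form} $\tau_D$ is the form \eqref{eq:sum} with weight $\tau$ on the $k$-cocycles of $\cK_D$. The \emph{writhe} $\wri_D$ is the sum of the signs of the monochromatic crossings if $k=0$, and is $0$ if $k>0$.
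\end{defn}

There is a relative version. Let $D'$ have the same colored cooriented immersion as $D$, but other heights. A pair of intersecting sheets is \emph{changed} if its order differs in $D$ and $D'$. Sheets are always numbered, and $M$ oriented, using $D$.

\begin{defn}
Let $\cK_{D,D'}$ be the sheaf of complex functions satisfying \eqref{eq:K2} at unchanged double points, and \eqref{eq:K3} at triple points where all three pairs are changed. Let $\tau_{D,D'}$ be the form \eqref{eq:sum} with weight $\tau$ on its $k$-cocycles. Define $\wri_{D,D'}$ like $\wri_D$, counting only changed crossings.
\end{defn}

\section{From the link signature to the Kashaev form}

We can now state the main theorem and its relative version.

\begin{thm}[Kashaev's formula in higher dimensions]\label{thm:main}
Let $D$ be a diagram of a colored link $L$ of dimension $2k+1$. For every $\om\in(S^1\setminus\{1\})^\mu$, the form $\tau_D$ is $(-1)^k$-Hermitian and
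$$\sign\tau_D-\wri_D=\sigma_L(\om)+\sigma_L(\bom)=\begin{cases}2\sigma_L(\om)&k\text{ even},\\0&k\text{ odd}.\end{cases}$$
\end{thm}

\begin{thm}[Crossing changes]\label{thm:change}
Let $D$ and $D'$ be diagrams of colored links $L$ and $L'$ with the same colored cooriented immersion. Then $\tau_{D,D'}$ is $(-1)^k$-Hermitian, its radical contains the coboundaries, and
$$\sign\tau_{D,D'}-\wri_{D,D'}=\sigma_L(\om)-\sigma_{L'}(\om).$$
\end{thm}

The proof has three parts. We find a basis for the stalks of $\cK_{D,D'}$. We then give a general procedure that turns cocycles into differential forms, and integrals into sums over crossings. Finally we apply it to the complement of a vertical homotopy from $L$ to $L'$.

For a subset $J$ of the sheets through a point, put
$$e_J(n)=\prod_{i\in J}(-\zeta_i)^{n_i}\prod_{i\notin J}(-\bz_i)^{n_i}.$$
Since $\zeta_i\ne\bz_i$, these form a basis of the functions on $\{0,1\}^r$. Call $J$ \emph{admissible} if each sheet not in $J$ lies below all of $J$ in $D$, or below all of $J$ in $D'$.

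\begin{lem}\label{lem:basis}
The $e_J$ with $J$ admissible form a basis of the stalk of $\cK_{D,D'}$.
\end{lem}

\begin{proof}
The functional $(1,\zeta)$ kills $(1,-\bz)$ but not $(1,-\zeta)$, and the reverse holds for $(1,\bz)$. So relation \eqref{eq:K2} for an unchanged pair $i<j$, imposed on all parallel faces, says that the coefficient of $e_J$ vanishes whenever $J\cap\{i,j\}=\{j\}$. Likewise \eqref{eq:K3} for a fully changed triple $i<j<l$ excludes $J\cap\{i,j,l\}=\{i,l\}$. An admissible set contains neither pattern.

Conversely, if $J$ is not admissible, some $j\notin J$ lies above some $l\in J$ in $D$ and above some $i\in J$ in $D'$. If either of the pairs $\{j,l\}$ and $\{i,j\}$ is unchanged, we have the first pattern. Otherwise the order is $i,j,l$ in $D$ and $l,j,i$ in $D'$, and we have the second.
\end{proof}

The weight is simple in this basis. Put $f=(1,-\zeta)^T$, $B=y^{-1}\left(\begin{smallmatrix}x&1\\1&x\end{smallmatrix}\right)$ and $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Then
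$$f^TB\bar f=f^TZ\bar f=0,\qquad f^TBf=-\sqrt{-1}\,(1-\zeta^2),\qquad f^TZf=1-\zeta^2.$$
By \eqref{eq:tau}, $\tau(e_J,e_{J'})$ vanishes unless $J$ and $J'$ are complementary, and its two terms cancel if $J$ or $J'$ is empty. The only nonzero values are therefore
\begin{equation}\label{eq:values}
\tau(e_1,e_2)=\overline{\tau(e_2,e_1)}=2(1-\zeta_1^2)(1-\bz_2^{\,2}).
\end{equation}

Next we thicken the diagram. It has compatible collars, constructed by descending induction on the multiplicity (these are the neighbourhood systems of \cite{frs1,frs2}). That is, the projection extends to an immersion $L\times(-4,4)\to\R^m$ with the following property. A point covered $r$ times lies in a chart $(-4,4)^r\times O$, with $O$ open in $\R^{m-r}$, whose first $r$ coordinates $s_i$ and coordinate lines are the collar coordinates and collar lines of those $r$ sheets. We say that a sheet is \emph{near} $p$ if $|s_i(p)|\le2$.

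Let $\kappa$ be a smooth function that is zero on $[-2,2]$, has positive derivative elsewhere, and is the identity outside $[-3,3]$. Applying $\kappa$ to all collar coordinates defines a smooth proper map $c\colon\R^m\to\R^m$. The sheets through $c(p)$ are the sheets near $p$, and the fiber of $c$ over a point of multiplicity $r$ is a cube $[-2,2]^r$. Composing the height function with $c$ changes $L$ by a vertical isotopy. So we may assume that each $h_i$ is a smooth function on its collar, constant on these cubes.

A germ of $c^*\cF$ at $p$ is a function of the labels $n_i$ of the sheets near $p$. When a sheet ceases to be near, its label is fixed according to the sign of $s_i$.

Let $\{\varphi_j\}$ be a smooth partition of unity subordinate to the open stars of the vertices. For a simplex $\rho=(j_0,\dots,j_d)$, the Whitney form
$$W_\rho=d!\sum_i(-1)^i\varphi_{j_i}\,d\varphi_{j_0}\wedge\dots\wedge\widehat{d\varphi_{j_i}}\wedge\dots\wedge d\varphi_{j_d}$$
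is supported in the open star of $\rho$ and has integral $1$ over $\rho$. The map $W(a)=\sum W_\rho\otimes a(\rho)$ is the standard comparison of the \v{C}ech resolution of $\cF$ with the fine resolution $\Omega^*\otimes\cF$. On cohomology it is an isomorphism, and it takes cup products to wedge products \cite[Chapter II]{god}.

In the next lemma, $\cF$ is any sheaf of complex vector spaces that is locally constant on the strata of $D$, and cochains vanish at $\infty$.

\begin{lem}\label{lem:local}
\emph{(a)} Let $X\subset\R^m\times\R^d$ be open, with a flat line bundle $\cL$. Let $\eta$ be a sheaf morphism from $c^*\cF$ to the closed $\cL$-valued $2$-forms on $X$ whose support is proper over $\R^m$. Put $X_p=X\cap(c^{-1}(p)\times\R^d)$, and suppose that $\eta$ maps each stalk $\cF_p$ isomorphically onto the total cohomology $H_c^*(X_p;\cL)$. Then
$$\Phi(a)=\sum_\rho c^*W_\rho\wedge\eta(a(\rho))$$
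induces an isomorphism $H_c^k(\R^m;\cF)\to H_c^{k+2}(X;\cL)$, which depends only on these isomorphisms of stalks.

\emph{(b)} Let $\Theta$ be a sesquilinear sheaf morphism from $c^*\cF\times c^*\cF$ to the closed $2$-forms on $\R^m$. Suppose that $\Theta$ vanishes where at most one sheet is near. Suppose also that $\int_{c^{-1}(p)}\Theta(u,u')=w(u,u')$ at each double point $p$, the square being oriented by $ds_1\wedge ds_2$. Then for $k$-cocycles $a$ and $b$,
$$\int_{\R^m}\sum_{\rho,\rho'}c^*W_\rho\wedge c^*W_{\rho'}\wedge\Theta\big(a(\rho),b(\rho')\big)=w_D(a,b).$$
\end{lem}

\begin{proof}
(a) Let $\pi\colon X\to\R^m$ be the projection followed by $c$. The complex $\pi_!\Omega^*_X(\cL)$ represents $R\pi_!\cL$. By proper base change \cite[\S2.5--2.6]{ks}, its stalk cohomology at $p$ is $H_c^*(X_p;\cL)$. Hence $\alpha\otimes u\mapsto\pi^*\alpha\wedge\eta(u)$ is a quasi-isomorphism
$$\Omega^*\otimes\cF\longrightarrow\pi_!\Omega_X^{*+2}(\cL)$$
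of complexes of fine sheaves. Take compactly supported sections and compose with $W$. Both complexes have a single cohomology sheaf, so the morphism in the derived category is determined by its effect on stalks.

(b) For a compactly supported section $\Xi=\sum\alpha\otimes u\otimes\overline{u'}$ of $\Omega^{m-2}\otimes\cF\otimes\overline\cF$, put
$$I(\Xi)=\int\sum c^*\alpha\wedge\Theta(u,u').$$
By Stokes' theorem $I$ vanishes on exact sections. The integral to be computed is thus $I(W(a\cup\bar b))$.

Where at least three sheets are near, $c$ has rank at most $m-3$, so $c^*\alpha=0$. Where at most one is near, $\Theta=0$. The remaining set is a bundle of squares over the set $M^\circ$ of points of multiplicity two. Integration over the squares gives $I(\Xi)=\int_{M^\circ}\sum w(u,u')\,\alpha$. The open star of a $2k$-simplex $\rho$ misses $M^\circ$ unless $\rho$ is a crossing, and then it meets $M^\circ$ in the interior of $\rho$. So $\int_{M^\circ}W_\rho$ is $\epsilon(\rho)$ for a crossing and $0$ otherwise. Since $(a\cup\bar b)(v)=a(v')\otimes\overline{b(v'')}$, the claim follows.
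\end{proof}

Fix an even smooth function $\beta$ that equals $1$ on $[0,1]$, has negative derivative on $(1,3/2)$, and vanishes from $3/2$ on. For a subset $I$ of the sheets near $p$, put
$$\beta_i=\beta(s_i),\qquad\beta_I=\prod_{i\in I}\beta_i\prod_{i\notin I}(1-\beta_i).$$
The $\beta_I$ sum to $1$. If $|s_i|\le1$, only sets containing $i$ contribute. If $|s_i|\ge3/2$, only sets omitting $i$ contribute.

\begin{proof}[Proof of theorem~\ref{thm:change}]
Let $h_i$ and $h_i'$ be the heights in $D$ and $D'$. After composing them with a steep exponential, we may assume that they are positive, and that in each diagram the heights of two sheets near the same point differ by a factor greater than $3$.

\emph{The homotopy.} On the quadrant $Q=(0,\infty)^2$, with coordinates $\xi=(\xi_1,\xi_2)$, define
$$\ell_i=\frac{\xi_1}{h_i}+\frac{\xi_2}{h_i'}-1.$$
Let $F\subset\R^m\times Q$ be the immersed submanifold with sheets $\{s_i=\ell_i=0\}$, cooriented by $(s_i,\ell_i)$. Let $X$ be its complement, oriented by $dp\wedge d\xi_1\wedge d\xi_2$. In the coordinates $\xi=(z(1-t),zt)$, with $0<t<1$, we see that $F$ is the trace of a vertical homotopy from $L$ to $L'$. Since $d\xi_1\wedge d\xi_2=z\,dz\wedge dt$, our orientation is opposite to that in \eqref{eq:cob}.

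Two of the lines $\ell_i=0$ meet in $Q$ exactly when the pair is changed, and then they meet transversally. On each line, one of $\xi_1/h_i$ and $\xi_2/h_i'$ lies in $[1/2,1)$. By the spacing of the heights, no three lines are concurrent.

For $\xi$ off the lines, $J(\xi)=\{i:\ell_i(\xi)<0\}$ is admissible. Indeed, if $\ell_j>0$ and, say, $\xi_1/h_j\ge1/2$, then $\ell_i>0$ for every $i$ below $j$ in $D$. Conversely, a nonempty admissible $J$ equals $J(\xi)$ for
\begin{equation}\label{eq:point}
\xi=\tfrac13\big(\min_{i\in J}h_i,\ \min_{i\in J}h_i'\big),
\end{equation}
and $J(\xi)$ is empty for large $\xi$. So the chambers of the arrangement, which are convex, correspond bijectively to the admissible sets.

Define $\cL$ on $X$ by declaring its flat sections near $(p,\xi)$ to be the constant multiples of $e_{J(\xi)}$. Here $J(\xi)$ is taken among the sheets through $p$, and $e_{J(\xi)}$ is viewed as a function on the adjacent faces. A positive meridian of the $i$th sheet crosses $s_i=0$ positively where $\ell_i<0$, and negatively where $\ell_i>0$. Its holonomy is $(-\zeta_i)/(-\bz_i)=\zeta_i^2$, as required in the definition of $\sigma_L$. Since meridians generate $H_1(X)$, these holonomies determine $\cL$.

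\emph{The signature of $X$.} The self-intersections of the individual colors of $F$ form a copy of the changed monochromatic part $N$ of $M$. The functions $s_1+\sqrt{-1}\,\ell_1$ and $s_2+\sqrt{-1}\,\ell_2$ identify a neighbourhood of $N$ with $N\times B^4$, in which $F$ is $N$ times the two complex axes. Modulo differentials of functions of $p$, the form $d\ell_1\wedge d\ell_2$ is a negative multiple of $d\xi_1\wedge d\xi_2$, because $h_1>h_2$ and $h_1'<h_2'$. Hence the orientation of $N$, together with the complex orientation $ds_1\wedge d\ell_1\wedge ds_2\wedge d\ell_2$, gives that of $X$.

Replace the two axes by an annulus bounding the positive Hopf link. This makes each color embedded, so that \eqref{eq:cob} applies. The new complement is obtained from $X$ by gluing in $N\times(B^4\setminus\text{annulus})$ along $N$ times the Hopf link exterior. The positive Hopf link has signature $-1$, and a flat line bundle on a product is an external product. Additivity and the K\"unneth formula give
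$$\sigma_L(\om)-\sigma_{L'}(\om)=\sign X-\sign N,$$
where $\sign N$ is twisted by a flat unitary line bundle. For $k=0$ this is the signed count of points of $N$. For $k>0$ it vanishes by the twisted signature theorem \cite{aps}: the bundle is flat, and $N$ is stably parallelizable since it immerses in $\R^m$ with trivial normal bundle. In both cases,
\begin{equation}\label{eq:signX}
\sigma_L(\om)-\sigma_{L'}(\om)=\sign X-\wri_{D,D'}.
\end{equation}

\emph{The cohomology of $X$.} Choose $R$ larger than every height, and $\delta>0$ smaller than a third of every height. For a set $I$ of near sheets and an admissible subset $J\subset I$, define a point $P_{I,J}\in Q$ as follows. It is $(R,R)$ if $J=\emptyset$, it is $(\delta,\delta)$ if $J=I\neq\emptyset$, and it is \eqref{eq:point} otherwise. For an admissible subset $J$ of all the sheets near $p$, put
$$P_J(p)=\sum_I\beta_I\,P_{I,\,I\cap J}.$$
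If $|s_i|\le1$, then by convexity $\ell_i(P_J)$ is negative for $i\in J$ and positive for $i\notin J$. If $|s_i|\ge3/2$, then $P_J$ is unchanged when the $i$th sheet is forgotten.

Let $\nu$ be a real $2$-form on $\R^2$ of integral $1$, supported in a sufficiently small disc about the origin. The two properties of $P_J$ show that
$$\eta_\nu(e_J)=e_J\cdot(\xi-P_J)^*\nu$$
is a closed $\cL$-valued form with support in $X$, and that $\eta_\nu$ is a sheaf morphism on $c^*\cK_{D,D'}$.

The heights are constant on each cube $c^{-1}(p)$. The part of $X_p$ lying over the cube minus its center is therefore a product with $(0,1]$, and has no compactly supported cohomology. So $H_c^*(X_p;\cL)$ is the cohomology of the central fiber, which is the disjoint union of the open chambers. There $\eta_\nu(e_J)$ is a generator for the chamber $J$. By lemmas~\ref{lem:basis} and~\ref{lem:local}(a), we obtain an isomorphism
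$$\Phi_\nu\colon H_c^k(\R^m;\cK_{D,D'})\longrightarrow H_c^{k+2}(X;\cL)$$
that does not depend on $\nu$.

\emph{The intersection form.} Choose two such forms $\nu_1$ and $\nu_2$, invariant under $\xi\mapsto-\xi$, whose convolution $\nu$ is supported in $\{\xi_1\xi_2<0\}$. For instance, concentrate $\nu_1$ at $\pm(\varepsilon,-\varepsilon)$ and $\nu_2$ at the origin. Integration over $Q$ turns $\int_X\Phi_{\nu_1}(a)\wedge\overline{\Phi_{\nu_2}(b)}$ into the integral of lemma~\ref{lem:local}(b), with
$$\Theta(e_J,e_{J'})=\int_Q\eta_{\nu_1}(e_J)\wedge\overline{\eta_{\nu_2}(e_{J'})}=e_J\,\overline{e_{J'}}\,(P_J-P_{J'})^*\nu.$$
This is smooth and closed, being the fiber integral of a closed form with proper support.

Suppose that at most two sheets are near, and set $\beta_i=0$ for a missing sheet. Put $E=(\delta-R,\delta-R)$ and $G_i=(h_i/3-R,\,h_i'/3-R)$. For those subsets that are admissible,
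\begin{align*}
P_1-P_\emptyset&=\beta_1(1-\beta_2)E+\beta_1\beta_2G_1,\\
P_2-P_\emptyset&=(1-\beta_1)\beta_2E+\beta_1\beta_2G_2,\\
P_{12}-P_\emptyset&=(\beta_1+\beta_2-\beta_1\beta_2)E.
\end{align*}
If $J'\subset J$, then $P_J-P_{J'}$ is a nonnegative combination of the vectors $E$, $G_i$ and $E-G_i$. All their coordinates are negative, so $P_J-P_{J'}$ misses the support of $\nu$. Thus $\Theta$ vanishes on nested pairs. In particular it vanishes where at most one sheet is near.

The only other pair is $\{1\},\{2\}$ at a changed double point, where
$$P_1-P_2=(\beta_1-\beta_2)E+\beta_1\beta_2(G_1-G_2).$$
The vector $G_1-G_2$ has positive first and negative second coordinate, so $\det(E,G_1-G_2)>0$. As a function of $(\beta_1,\beta_2)\in(0,1)^2$, this is an orientation-preserving diffeomorphism onto the open triangle with vertices $\pm E$ and $G_1-G_2$. If the support of $\nu$ is small enough, its integral over this triangle is $1/2$. By compactness, one choice of $\nu$ works at all double points.

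On the quadrant of the square labelled $n$, the map $(s_1,s_2)\mapsto(\beta_1,\beta_2)$ has degree $(-1)^{n_1+n_2}$, and $e_1\overline{e_2}=\zeta_1^{2n_1}\bz_2^{\,2n_2}$. Therefore
$$\int_{c^{-1}(p)}\Theta(e_1,e_2)=\tfrac12(1-\zeta_1^2)(1-\bz_2^{\,2}),$$
and $\Theta(e_2,e_1)$ gives the conjugate. Comparing with \eqref{eq:values}, we see that lemma~\ref{lem:local}(b) applies with $w=\tau/4$. So $\Phi$ identifies $\tau_{D,D'}/4$ with the intersection form of $X$.

We have used only cocycles vanishing at $\infty$, which is no restriction if $k>0$. If $k=0$, the winding numbers of the colors around the faces define a nowhere zero cocycle that is locally a multiple of $e_\emptyset$. By \eqref{eq:values} it lies in the radical, so the restriction does not affect the signature. The theorem now follows from \eqref{eq:signX}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Let $D'$ be obtained by negating all heights, so that $\tau_{D,D'}=\tau_D$ and $\wri_{D,D'}=\wri_D$. The reflection $z\mapsto-z$ takes $L$ to $L'$. It reverses both the ambient orientation and the meridians, so $\sigma_{L'}(\om)=-\sigma_L(\bom)$. Now apply theorem~\ref{thm:change}.
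\end{proof}

\begin{ex}\label{ex:trefoil}
Let $D$ be the standard diagram of the positive trefoil, and change one crossing to obtain an unknot. Let $\om=e^{i\theta}\ne\pm1$. Modulo the radical, we may assume that a cocycle vanishes on the two triangular faces. By \eqref{eq:K2}, its values on the three bigons are then proportional to $(1,-\om,\om^2)$. On this cocycle $(1-x^2)\tau_{D,D'}$ takes the value $2\cos\theta+2\cos2\theta$. Hence $\sigma_L(\om)=\sign(\cos\theta+\cos2\theta)-1$, which drops from $0$ to $-2$ at $\theta=\pi/3$, as it should.
\end{ex}

\begin{remark}
For odd $k$, the cancellation in theorem~\ref{thm:main} does lose information. The link of the singularity $z_0^2+\dots+z_{k+1}^2$ has Seifert matrix $(\pm1)$, so its signature is nonzero for $\om\neq\pm1$. Thus \eqref{eq:intro} holds for all links of dimension $2k+1$ exactly when $k$ is even.
\end{remark}

\section{From the Seifert form to an integral weight}

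In this section $\mu=1$. We give a formula that sees only one copy of the link, and so works for every $k$.

\begin{defn}
Let $\cS_D$ be the sheaf of integer functions satisfying \eqref{eq:S} at every triple point. Let $A_D$ be the bilinear form \eqref{eq:sum} on its $k$-cocycles, with weight
$$w(u,u')=(u_{01}-u_{00})(u'_{10}-u'_{01}).$$
\end{defn}

\begin{thm}\label{thm:seif}
Let $D$ be a diagram of a link $L$ of dimension $2k+1$. There is a Seifert hypersurface $V$ for the split union of $L$ with a link $S$ contained in a hyperplane, and an isomorphism $H_c^k(\R^m;\cS_D)\cong H_{k+1}(V;\Z)$ taking $A_D$ to the Seifert form. Moreover, for every $\om\in S^1\setminus\{1\}$,
$$\sigma_L(\om)=\sign\big((1-\om)A_D+(-1)^k(1-\bom)A_D^T\big).$$
\end{thm}

For the trefoil of example~\ref{ex:trefoil}, $A_D$ restricts on two suitably ordered bigons to the familiar matrix $\left(\begin{smallmatrix}-1&1\\0&-1\end{smallmatrix}\right)$. In general, $V$ hangs down from $L$ and ends on the oriented smoothing of $D$. We construct it as a level set of a circle-valued function, and apply lemma~\ref{lem:local} to a product neighbourhood.

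\begin{proof}
\emph{A basis.} On $\{0,1\}^r$, let $g_{ij}$ be the indicator function of $n_1+\dots+n_i>j$. We claim that $1$ and the $g_{ij}$ with $0\le j<i\le r$ form a basis of the stalk of $\cS_D$.

Relation \eqref{eq:S} says that the jump of $u$ across a sheet is unchanged when the labels of two higher sheets are exchanged. The $g_{ij}$ have this property. If $u$ has it, then its jump across sheet $r$ depends only on $n_1+\dots+n_{r-1}$. The jump of $g_{rj}$ is the indicator function of $n_1+\dots+n_{r-1}=j$. So there is a unique combination of the $g_{rj}$ whose removal makes $u$ independent of $n_r$, and the claim follows by induction.

Constants lie in both radicals of $w$. For $k=0$ we may thus restrict to cocycles vanishing at $\infty$. Also $H_c^k(\R^m;\cS_D)=H_c^k(\R^m;\cS_D/\Z)$, because $k+1<m$.

\emph{The hypersurface.} Rescale the heights so that they exceed $10$, and differ by more than $10$ for sheets near the same point. Let $\chi$ be a smooth step from $0$ to $1$ whose derivative is positive on $(-1,1)$ and zero elsewhere. Let $\lambda$ be smooth and nondecreasing, with $\lambda(t)=t$ for $t\le1/2$ and $\lambda(t)=1$ for $t\ge1$. Define $\psi\colon\R^2\setminus0\to\R/\Z$ by
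$$\psi(s,t)=\begin{cases}0&t\ge0,\\ \chi\big(s/\lambda(-t)\big)&t<0.\end{cases}$$
It is smooth, has degree one around the origin, vanishes for $|s|\ge1$, and satisfies $\partial_s\psi>0$ wherever $\psi\neq0$. Summing over the near sheets, put
$$\theta(p,z)=\sum_i\psi(s_i,z-h_i)\in\R/\Z.$$
Let $T$ be the tubular neighbourhood $s_i^2+(z-h_i)^2\le1/16$ of $L$. Let $U$ be the set of points outside $T$ with $z>0$ and $\theta\ne0$.

At a point with $\theta\neq0$, some term of the sum is nonzero, and then $\partial\theta/\partial s_i>0$. The restrictions of $\theta$ to $z=0$ and to $\partial T$ are also submersions there. On $\partial T$ one uses the angular derivative when the nonzero term belongs to the sheet being encircled. Preimages in $\{z\ge0\}\setminus\inte T$ of compact subsets of $(0,1)$ are compact. By Ehresmann's theorem, $U\cong\inte V\times(0,1)$, where
$$V=\theta^{-1}(1/2)\cap\{z\ge0\}\setminus\inte T.$$

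The boundary of $V$ consists of a link $S$ in the hyperplane $z=0$ and a link in $\partial T$. To identify the latter, deform $\psi$ on the meridian circle linearly to the angle function. The angular derivative becomes positive at once, so $1/2$ remains a regular value. At the end the level set is a parallel copy of $L$. Thus, up to isotopy, $V$ is a Seifert hypersurface for the split union of $L$ and $S$, cooriented by $d\theta$.

\emph{The forms.} Number the sheets near $p$ from the top, and put $\phi_i=\chi(s_1)+\dots+\chi(s_i)$. For a nonempty set $J$ of them put $z_J=\min_{l\in J}h_l-5$. Let $z_\emptyset$ be a constant exceeding all heights by at least $5$. Define
$$z_i=\sum_I\beta_I\,z_{I\cap\{1,\dots,i\}}.$$
Then $z_i\ge5$, and for every sheet $l$ with $|s_l|\le1$,
\begin{equation}\label{eq:gap}
z_i\le h_l-5\quad\text{if }l\le i,\qquad z_i\ge h_l+5\quad\text{if }l>i.
\end{equation}
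For a function $f$ of integral $1$ supported in $(0,1)$, set $\eta_f(1)=0$ and
$$\eta_f(g_{ij})=f(\phi_i-j)\,d\phi_i\wedge d\chi(z-z_i).$$
This formula gives zero for $j<0$ or $j\ge i$, when $g_{ij}$ is constant. If a sheet $l\le i$ ceases to be near, then $g_{ij}$ restricts to $g_{i-1,\,j-n_l}$, and the formula changes in the same way. Forgetting a sheet $l>i$ affects neither. So $\eta_f$ is a sheaf morphism. By \eqref{eq:gap}, the support of $\eta_f(g_{ij})$ misses $T$, and $\theta\equiv\phi_i$ on it. The support therefore lies in $U$.

\emph{The stalks.} We compute $H_c^*(U_p;\Z)$ over a cube $[-2,2]^r$. First consider the closed slab $|z-h_i|\le1$. If the coordinates other than $s_i$ and $z$ are fixed, $U$ meets the resulting closed rectangle in the complement of the union of a disc and a level set of $\psi$. That union is compact and contractible. So these fibers, and hence the slabs, have no compactly supported cohomology.

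Above the first slab, $\theta=0$. Between slab $i$ and the next slab, or the hyperplane $z=0$ if $i=r$, the set $U_p$ is the product of an open interval with
$$\bigsqcup_{0\le j<i}\{j<\phi_i<j+1\}.$$
The complement of the $j$th piece in the cube consists of two disjoint compact sets, star-shaped about opposite corners. So this piece has $H_c^*=\Z$, in degree one, generated by $f(\phi_i-j)\,d\phi_i$.

It follows that $H_c^*(U_p;\Z)$ is free and concentrated in degree two. A basis is given by the forms $\eta_f(g_{ij})$ with $z_i$ replaced by the constant $h_i-5$. The linear homotopy from $z_i$ to $h_i-5$ preserves \eqref{eq:gap}, so the $\eta_f(g_{ij})$ themselves represent the same basis. Lemma~\ref{lem:local}(a) now gives an isomorphism $\Phi_f$, independent of $f$. Since the stalk isomorphisms identify the integer lattices, $\Phi_f$ is the complexification of an isomorphism
$$H_c^k(\R^m;\cS_D/\Z)\cong H_c^{k+2}(U;\Z)\cong H_{k+1}(V;\Z).$$

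\emph{The linking numbers.} Choose $f_+$ supported in $(1/2,1)$ and $f_-$ supported in $(0,1/2)$. The Seifert form is then $\lk(\Phi_{f_+}(a),\Phi_{f_-}(b))$. The formulas $\gamma(1)=0$ and
$$\gamma(g_{ij})=-\chi(z-z_i)\,f_+(\phi_i-j)\,d\phi_i$$
define a sheaf morphism with $d\gamma=\eta_{f_+}$. Thus $(-1)^k\sum c^*W_\rho\wedge\gamma(a(\rho))$ is a primitive of $\Phi_{f_+}(a)$. Moving the $1$-form $\gamma$ past the $k$-form $c^*W_{\rho'}$ cancels the sign. The linking number is therefore the integral of lemma~\ref{lem:local}(b), where $\Theta(u,u')$ is the integral of $\gamma(u)\wedge\eta_{f_-}(u')$ over $z$.

Where $f_+(\phi_i-j)f_-(\phi_{i'}-j')\neq0$, the difference $\phi_i-\phi_{i'}$ is not an integer. Some sheet occurring in this difference then has $|s_l|<1$. By \eqref{eq:gap}, $z_i$ and $z_{i'}$ differ by at least $10$, and the one with the smaller index is higher. Hence $\Theta(g_{ij},g_{i'j'})=0$ for $i'\ge i$, and
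$$\Theta(g_{ij},g_{i'j'})=f_-(\phi_{i'}-j')\,f_+(\phi_i-j)\,d\phi_{i'}\wedge d\phi_i\qquad\text{for }i'<i.$$
In particular $\Theta$ vanishes where at most one sheet is near. On a square, only $i=2$, $i'=1$, $j'=0$ can contribute, and the integral is
$$\int_0^1\!\!\int_0^1f_-(t_1)\,f_+(t_1+t_2-j)\,dt_1\,dt_2=\begin{cases}1&j=0,\\0&j=1.\end{cases}$$
The coefficient of $g_{20}$ in $u$ is $u_{01}-u_{00}$, and that of $g_{10}$ in $u'$ is $u'_{10}-u'_{01}$. By lemma~\ref{lem:local}(b), the Seifert form is $A_D$.

Finally, each component of $S$ bounds a compact region of the hyperplane. After moving the components to distinct heights, these regions form a Seifert hypersurface with zero Seifert form. So $\sigma_S=0$, and the signature formula follows from lemma~\ref{lem:LT}.
\end{proof}

\section{The Alexander module and other consequences}

We first combine the two weights to compute the multivariable signature, with no condition on $k$.

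\begin{cor}\label{cor:multi}
Let $D$ be a diagram of a colored link $L$ of dimension $2k+1$, and let $D_j$ be its subdiagram of color $j$. Let $D'$ be obtained by placing color $j$ above color $l$ whenever $j<l$, keeping the order within each color. Then
$$\sigma_L(\om)=\sign\tau_{D,D'}+\sum_{j=1}^\mu\sign\big((1-\om_j)A_{D_j}+(-1)^k(1-\bom_j)A_{D_j}^T\big).$$
\end{cor}

\begin{proof}
The link $L'$ is the split union of the $L_j$, and no monochromatic crossing is changed. Apply theorems~\ref{thm:change} and~\ref{thm:seif}.
\end{proof}

In the classical case, Kashaev's matrix also computes the square of the Alexander polynomial \cite{cimfer,liu}. The form $A_D$ gives the corresponding information in all odd dimensions. Put $\Lambda=\Q[t^{\pm1}]$, and let $\mathcal A_L$ be the $\Lambda$-module $H_{k+1}(\,\cdot\,;\Q)$ of the infinite cyclic cover of $S^{m+1}\setminus L$ determined by the total linking number.

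\begin{cor}
The module presented by $tA_D-(-1)^kA_D^T$ and the module $\mathcal A_L$ have isomorphic torsion submodules. If $L$ is a sphere, this torsion submodule is all of $\mathcal A_L$.
\end{cor}

\begin{proof}
Whether we use a basis of cocycles or of cohomology affects only free summands. The Mayer-Vietoris sequence for $V$ embeds the presented module in $\mathcal A_{L\sqcup S}$, with quotient contained in the free module $H_k(V;\Q)\otimes\Lambda$. Similarly, since $k+1<m$, the sequence for the splitting $m$-sphere embeds $\mathcal A_L\oplus\mathcal A_S$ in $\mathcal A_{L\sqcup S}$ with torsion-free quotient.

The complement of $S$ is a union of two contractible pieces along $S^m\setminus S$. So $\mathcal A_S$ embeds in $H_k(S^m\setminus S;\Q)\otimes\Lambda$ and is torsion-free. This proves the first statement. The second holds because the Alexander modules of a knot are torsion.
\end{proof}

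We conclude with a diagrammatic criterion for null-cobordism. A rational bilinear form is \emph{metabolic} if it vanishes on a subspace of half the dimension. Levine \cite{lev} proved that for $k\ge1$, a smooth knot homeomorphic to $S^{2k+1}$ is null-cobordant if and only if its Seifert form is metabolic.

\begin{cor}
Let $k\ge1$, and let $L$ be homeomorphic to $S^{2k+1}$. Then $A_D$ descends to the quotient of the rational $k$-cocycles by the radical of $A_D-(-1)^kA_D^T$. The knot $L$ is null-cobordant in the sense of \cite{lev} if and only if this induced form is metabolic.
\end{cor}

\begin{proof}
The hypersurface $V$ is vertical near $z=0$, and it has no horizontal tangent hyperplane. Considering highest points, we see that each of its components meets $\partial T$. Since $L$ is connected, so is $V$.

Extend each component of $S$ vertically downwards and cap it with a horizontal region, placing inner components higher. Let $C$ be the union of these caps. Then $\widehat V=V\cup C$ is a connected Seifert hypersurface for $L$. Up to sign, its intersection form on $H=H_{k+1}(\widehat V;\Q)$ is $A-(-1)^kA^T$, and it is nonsingular.

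Let $N\subset H$ be the image of $H_{k+1}(C;\Q)$. By excision and duality, $H_{k+1}(\widehat V,V;\Q)$ is dual to $H_{k+1}(C;\Q)$, so the image of $H_{k+1}(V;\Q)$ is $N^\perp$. Cycles separated by a hyperplane do not link. Hence the Seifert form vanishes on $N\times N$, $N\times N^\perp$ and $N^\perp\times N$. In particular $N\subset N^\perp$, and by theorem~\ref{thm:seif} the form in the statement is the one induced on $N^\perp/N$.

The preimage of a metabolizer of $N^\perp/N$ is a metabolizer of $H$. Conversely, a metabolizer $P$ of $H$ is Lagrangian for the intersection form. The image of $P\cap N^\perp$ in $N^\perp/N$ is then Lagrangian too, and the Seifert form vanishes on it. Levine's theorem completes the proof.
\end{proof}

\end{document}
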